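\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathbb T}
\newcommand{\hf}{\tfrac12}
\newcommand{\fx}{\mathfrak x}\newcommand{\fy}{\mathfrak y}\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}\newcommand{\fU}{\mathfrak U}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}\newcommand{\cF}{\mathcal F}
\newcommand{\mup}{\boldsymbol\mu_p}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ad}{ad}
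\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A modular interlacing rule for spin groups]{An interlacing rule for the restriction of irreducible modules from $\Spin_N(K)$ to $\Spin_{N-1}(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of odd characteristic, let $Y=\Spin_N(K)$, and let $X=\Spin_{N-1}(K)$ be the stabilizer of a non-singular vector. To every irreducible rational $KY$-module $V$ we attach $\operatorname{rank}X$ intervals, computed from the highest weight by means of longest increasing subsequences. We prove that the infinitesimal characters of the composition factors of $V|_X$ are exactly those obtained by choosing one point in each interval. Moreover, $V|_X$ has at least as many non-isomorphic composition factors as there are such choices. There is no hypothesis on the rank, on the size of the characteristic, or on the highest weight.
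\end{abstract}

\maketitle

\section{Introduction}

Over $\C$, the restriction of an irreducible module for $Y=\Spin_N$ to $X=\Spin_{N-1}$ is described by the interlacing rule. The highest weight of the module determines $\operatorname{rank}X$ intervals, and the summands correspond to the choices of one point in each of them. In characteristic $p>0$ this rule still gives the character of a Weyl module, but it fails badly for irreducible modules.

The failure came to light in the study of maximal subgroups. Extending the work of Dynkin \cite{Dy}, Seitz \cite{Se} found, for $N$ even, large families of irreducible $KY$-modules that stay irreducible for $X$. His list was later completed by Cavallin and Testerman \cite{CT}. For $N$ odd, Ford \cite{Fo} and Cavallin \cite{Ca} determined the irreducible $KY$-modules having exactly two composition factors for $X$. All these modules are singled out by chains of congruences on the highest weight, and the results say little about the restriction of any other module.

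More is known in type $A$. Kleshchev \cite{Kl} described the maximal vectors and the socle in the first level of the restriction of any irreducible module from $\mathrm{GL}_n$ to $\mathrm{GL}_{n-1}$. Brundan, Kleshchev and Suprunenko \cite{BKS} treated the completely reducible restrictions, and Shchigolev \cite{Sh} studied maximal vectors in higher levels. For symplectic groups, Baranov and Suprunenko \cite{BS} dealt with the fundamental modules. As they point out, one cannot expect an explicit rule for all composition multiplicities, since it would give the dimensions of all irreducible modules.

In this paper we show that the interlacing rule survives, for every irreducible $KY$-module and every odd $p$, at the level of infinitesimal characters. The classical intervals have to be replaced by new ones, which are given by an elementary formula.

\subsection{Statements of results}

Let $K$ be an algebraically closed field of characteristic $p>2$. Let $Y=\Spin_N(K)$, with $N\geqslant4$, and let $X=\Spin_{N-1}(K)$ be the stabilizer of a non-singular vector in the natural module. Write $l=\lfloor N/2\rfloor$ and $n=\lfloor (N-1)/2\rfloor$ for their ranks, and fix the usual Borel subgroups $B_X\subset B_Y$. For weights $\lambda$ of $Y$ and $\mu$ of $X$ we write, in the standard coordinates $\varepsilon_i$,
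\[
\lambda+\rho_Y=(x_1,\dots,x_l),\qquad \mu+\rho_X=(y_1,\dots,y_n),
\]
where $\rho$ denotes the half-sum of the positive roots. Congruences are taken modulo $p$ in $\Z[\hf]$.

Set $h=(p-1)/2$ and $\Omega=\{0,1,\dots,h\}$. For $y$ in $\Z[\hf]$ or in $\F_p$, let $\|y\|$ be the unique $j\in\Omega$ such that $y\equiv\pm(j+\hf)$. The \emph{type} of $\mu$, or of the irreducible module $L_X(\mu)$, is the multiset $\{\|y_1\|,\dots,\|y_n\|\}$. It records the infinitesimal character of $L_X(\mu)$, up to the graph automorphism of $X$ if $N$ is odd. Nothing is lost in the latter case, as this automorphism is induced by an element of $Y$.

Now fix $\lambda$ and put
\[
(z_1,\dots,z_{2l})=(x_1,\dots,x_l,-x_l,\dots,-x_1).
\]
Given integers $c<d<c+p$, discard the $z_i$ that are not congruent to an integer in $[c,d]$, and replace each remaining $z_i$ by that integer $\bar z_i$. For the resulting word, set
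\[
\nu(c,d)=(\text{its length})-(\text{the length of its longest weakly increasing subsequence}).
\]
Call an interval $J=[a,b]\subsetneq\Omega$ \emph{inner} if $0<a\leqslant b<h$, and \emph{outer} otherwise. Its \emph{window} $(c,d)$ and the number $r_\lambda(J)$ are defined by
\[
(c,d)=\begin{cases}(a,\,b+1)&\text{if $J$ is inner,}\\(-b-1,\,b+1)&\text{if }a=0,\\(a,\,p-a)&\text{if }b=h,\end{cases}
\qquad
r_\lambda(J)=\begin{cases}\nu(c,d)&\text{if $J$ is inner,}\\ \lceil\nu(c,d)/2\rceil&\text{if $J$ is outer, $N$ odd,}\\ \lfloor\nu(c,d)/2\rfloor&\text{if $J$ is outer, $N$ even.}\end{cases}
\]
Finally, set $r_\lambda(\Omega)=n$.

\begin{thmintro}\label{main}
Let $V=L_Y(\lambda)$ be any irreducible rational $KY$-module. There are non-empty intervals $I_1,\dots,I_n\subseteq\Omega$, unique up to order, such that every interval $J\subseteq\Omega$ contains exactly $r_\lambda(J)$ of them. For a multiset $\gamma$ of $n$ elements of $\Omega$, let $m_\lambda(\gamma)$ be the number of tuples in $I_1\times\dots\times I_n$ whose entries form $\gamma$. Then the following assertions hold.
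\begin{enumerate}
\item The restriction $V|_X$ has a composition factor of type $\gamma$ if and only if $m_\lambda(\gamma)>0$. Equivalently, every interval $J\subseteq \Omega$ contains at least $r_\lambda(J)$ members of $\gamma$.
\item At least $m_\lambda(\gamma)$ distinct weights of type $\gamma$ are afforded by maximal vectors in $V$ for $B_X$. In particular, $V|_X$ has at least $m_\lambda(\gamma)$ pairwise non-isomorphic composition factors of type $\gamma$.
\end{enumerate}
\end{thmintro}

\begin{rem}
If $x_1<p/2$, the $I_i$ are the images in $\Omega$ of the classical intervals. For a different example, take $N=7$, $p=7$ and $\lambda=(3,1,0)$. Then $(z_i)\equiv(2,-1,-3,3,1,-2)$, and the intervals are $[0,2]$, $\{1\}$ and $\{3\}$. So the types occurring in $V|_X$ are $\{0,1,3\}$, $\{1,1,3\}$ and $\{1,2,3\}$. The type $\{0,2,3\}$, which occurs in the Weyl module, has disappeared.
\end{rem}

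The theorem gives an explicit bound on the number of composition factors for every $\lambda$. It also decides when the Steinberg module occurs.

\begin{corintro}\label{cor}
Keep the notation of Theorem \textup{\ref{main}}.
\begin{enumerate}
\item The restriction $V|_X$ has at least $|I_1|\cdots|I_n|$ pairwise non-isomorphic composition factors.
\item Assume $\lambda$ is $p$-restricted, and let $\bar x_i\in[-h,h]$ be the integer congruent to $x_i$. The Steinberg module $L_X((p-1)\rho_X)$ is a composition factor of $V|_X$ if and only if
\[
\bar x_1\leqslant\dots\leqslant\bar x_n\leqslant0\quad(N\text{ odd}),\qquad \bar x_1\leqslant\dots\leqslant\bar x_n\leqslant-|\bar x_{n+1}|\quad(N\text{ even}).
\]
It is then a direct summand and has composition multiplicity one.
\end{enumerate}
\end{corintro}

Every type that occurs in $V|_X$ occurs in its socle. We complement Theorem \ref{main} with a reduction of the socle to $p$-restricted weights, whose proof is short and independent. See \cite{BK} for related results in type $A$.

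\begin{thmintro}\label{socle}
Let $\lambda=\sum p^i\lambda^{i}$ and $\mu=\sum p^i\mu^{i}$, where the $\lambda^i$ and $\mu^i$ are $p$-restricted weights for $Y$ and $X$. Then
\[
\dim\Hom_X(L_X(\mu),L_Y(\lambda))=\prod_i\dim\Hom_X(L_X(\mu^i),L_Y(\lambda^i))\leqslant1.
\]
\end{thmintro}

These results have limits. We do not treat $p=2$, and we determine neither the composition multiplicities nor the socle for $p$-restricted $\lambda$. The bound in Corollary \ref{cor} is attained if $N$ is even and $x_1<p/2$, but not always: for $N$ odd, the two factors of the spin module have the same type and the bound is $1$.

The proof of Theorem \ref{main} uses no weight multiplicities. Instead, we determine which central elements of the enveloping algebra of $\operatorname{Lie}(X)$ annihilate $V$. They satisfy a recursion on $N$, governed by one difference operator. The same operator describes Hecke modifications in a family of self-dual lattices over $\C[[t]]$. On passing to the fixed points of the group $\mup$ of $p$-th roots of unity, the annihilator becomes the ideal of numerically trivial classes on a projective variety (Theorem \ref{numerical}). This variety is then studied by linear algebra.

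Several ingredients have precedents. The coefficients of the difference operator are reduced matrix elements of the kind computed by Gould \cite{Go}; related identities underlie Kobayashi's work \cite{Ko} on real orthogonal groups. In type $A$, Gelfand--Tsetlin formulas are obtained from Hecke modifications in \cite{FFFR}. Our lattices were suggested by the orthosymplectic duality of \cite{BFT}, and the use of $\mup$ inside loop rotation by \cite{RW}. The proofs below do not depend on these works.

\subsection{Organization of the paper}

Section \ref{prelim} contains the notation and the recursion for the annihilator. In Section \ref{proofs} we introduce the lattices and prove the three results above. The technical work is placed in two appendices: Hecke modifications in Appendix \ref{appA}, and graded lattices and flags in Appendix \ref{appB}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

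For the purpose of induction we allow $N=3$. Unless stated otherwise, $\lambda$ is $p$-restricted. This means that the integers
\[
a_i=x_i-x_{i+1}-1\quad(i<l),\qquad a_l=\begin{cases}2x_n-1&N\text{ odd},\\x_n+x_{n+1}-1&N\text{ even}\end{cases}
\]
lie in $[0,p-1]$. By Curtis' theorem \cite[II.3.15]{Ja}, $V=L_Y(\lambda)$ is then irreducible for $\fy=\operatorname{Lie}(Y)$.

Let $R=\Z_{(p)}$, and let $\fx_R\subset\fy_R$ be the split $R$-forms of the two Lie algebras. We have $\fy_R=\fx_R\oplus\fq_R$, orthogonally for the perfect form $\hf\operatorname{tr}$, and $\fq_R$ is the natural module for $\fx_R$. Write $V_Y(\lambda)$ and $V_X(\mu)$ for the irreducible modules in characteristic zero. The restriction of $V_Y(\lambda)$ is the sum, without multiplicities, of the $V_X(\mu)$ for which $y_i\in x_i+\hf+\Z$ for all $i$ and
\[
x_1>y_1>x_2>\dots>x_n>|y_n|\quad(N\text{ odd}),\qquad x_1>y_1>\dots>x_n>y_n>|x_{n+1}|\quad(N\text{ even}).
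\]
The module $V$ is a quotient of the reduction of a lattice in $V_Y(\lambda)$. So an element of the enveloping algebra $\fU(\fy_R)$ that kills a weight space of $V_Y(\lambda)$ kills the same weight space of $V$.

\subsection{Central elements}

Let $\Lambda_n=R[y_1^2,\dots,y_n^2]^{S_n}$, where the $y_j$ are now variables, and set
\[
G(u)=\prod_{i=1}^l(u^2-x_i^2),\qquad H(u)=\prod_{j=1}^n(u^2-y_j^2).
\]
The non-leading coefficients of $H$ freely generate $\Lambda_n$. Wachi's column determinant \cite{Wa} for the split orthogonal Lie algebra is central, is defined over $\Z[\hf]$, and has eigenvalue $H(u)$ or $uH(u)$. We therefore regard each $\phi\in\Lambda_n$ as an $X$-invariant element of $\fU(\fx_R)$, acting on a module of highest weight $\mu$ by $\phi(\mu+\rho_X)$.

Let $\fa(\lambda)\subset\Lambda_n$ be the annihilator of $V$. A type $\gamma$ defines a maximal ideal $\fm_\gamma$ of $\Lambda_n$, and we write $A_\gamma$ for the localization of the finite $\F_p$-algebra $\Lambda_n/\fa(\lambda)$ at $\fm_\gamma$.

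\begin{lem}\label{count}
The restriction $V|_X$ has a composition factor of type $\gamma$ if and only if $A_\gamma\neq0$. At least $\dim_{\F_p}A_\gamma$ distinct weights of type $\gamma$ are afforded by maximal vectors in $V$ for $B_X$.
\end{lem}

\begin{proof}
The generalized eigenspace $V^\gamma$ of $\fm_\gamma$ is a direct summand of $V|_X$, and it accounts for exactly the composition factors of type $\gamma$. As $V$ is defined over $\F_p$, the algebra $A_\gamma\otimes K$ acts faithfully on $V^\gamma$. This gives the first assertion.

Let $\fn^\pm\subset\fx$ be the nilradicals of the positive and negative Borel subalgebras. In the negative nilradical of $\fy$, the subalgebra $\fn^-$ has a complement with weights $-\varepsilon_1,\dots,-\varepsilon_n$. By Curtis' theorem and the PBW theorem, the weight spaces of $V/\fn^-V$ therefore have dimension at most $1$. The same argument, for $V^*$ and the opposite Borel subalgebra, gives this bound for $V^{\fn^+}$.

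For $0\ne\phi\in A_\gamma\otimes K$, let $\mu(\phi)$ be the lexicographically largest weight of the $KX$-module $\phi V^\gamma$. It is afforded by a maximal vector and has type $\gamma$. Suppose $\mu(\phi)=\mu(\psi)=\mu$. Then $\phi$ and $\psi$ induce non-zero maps $(V/\fn^-V)_\mu\to(V^{\fn^+})_\mu$, which must be proportional. So for some $c\in K$, either $\phi=c\psi$ or $\mu(\phi-c\psi)<\mu$. Hence $\mu(\phi)$ takes $\dim A_\gamma$ values.
\end{proof}

\subsection{A recursion for the annihilator}

For $g\in\Lambda_n[u]/(H)$, let $\langle g\rangle\in\Lambda_n$ be the sum of the residues of $g/H$, that is,
\[
\langle g\rangle=\sum_{\eta=\pm y_1,\dots,\pm y_n}\frac{g(\eta)}{H'(\eta)}.
\]
For $\phi\in\Lambda_n$, let $\phi^+\in\Lambda_n[u]/(H)$ be the value of $\phi$ on the coefficients of
\[
H(v)\,\frac{v^2-(u+1)^2}{v^2-u^2},
\]
which is a polynomial in $v$. Thus $\phi^+(\pm y_j)=\phi(y\pm\varepsilon_j)$. Since $(u+1)^2-u^2=2u+1$, the difference $\phi^+-\phi$ is divisible by $2u+1$. Define $D\colon\Lambda_n\to\Lambda_n$ by
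\begin{equation}\label{defD}
D\phi=\big\langle 2u\,G(u+\hf)\,\phi^+\big\rangle\quad(N\text{ odd}),\qquad
D\phi=\Big\langle G(u+\hf)\,\frac{\phi^+-\phi}{2u+1}\Big\rangle\quad(N\text{ even}).
\end{equation}
Also let $(q_a)$ and $(q^a)$ be dual bases of $\fq_R$, and set $T(\phi)=\sum_aq^a\phi\,q_a\in\fU(\fy_R)$. The next lemma is a form of the formula for reduced matrix elements (cf.\ \cite{Go}). We include a proof in order to fix the constants.

\begin{lem}\label{trace}
On $V_Y(\lambda)$, and hence on $V$, we have $D\phi=-2T(\phi)$ if $N$ is odd, and $D\phi=-\hf\big(T(\phi)-T(1)\phi\big)$ if $N$ is even.
\end{lem}

\begin{proof}
We work over $\C$ and let $\lambda$ vary over all dominant weights. Let $\chi_Y(u)$ and $\chi_X(u)$ be the characteristic polynomials of a matrix in $\fy$ and of its component in $\fx$. Their coefficients generate the $\mathrm O_{N-1}$-invariant polynomials on $\fy$ (see \cite{Kn}). Consequently an $\mathrm O_{N-1}$-invariant element of $\fU(\fy)$ of degree at most $r$ acts on $V_X(\mu)\subset V_Y(\lambda)$ by a polynomial in $(x,y)$ of degree at most $r$. This polynomial is symmetric in the $x_i^2$ and in the $y_j^2$, and its part of degree $r$ is the symbol of the element. In particular, it suffices to prove the lemma for a Zariski dense set of pairs $(x,y)$.

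The space $\fq V_X(\mu)$ lies in the sum of the $V_X(\mu^\eta)$, where $\mu^{\pm y_j}=\mu\pm\varepsilon_j$, together with $\mu^{-1/2}=\mu$ if $N$ is even. Let $\mathrm{pr}_\eta$ be the projection onto $V_X(\mu^\eta)$, and let $s_\eta$ be the scalar by which $\sum q^a\,\mathrm{pr}_\eta\,q_a$ acts on $V_X(\mu)$. Then $T(\phi)$ acts by $\sum s_\eta\,\phi(\mu^\eta+\rho_X)$. Note that $s_{y_1}=0$ when $y_1=x_1-\hf$.

Let $C=\sum y_j^2\in\Lambda_n$, let $\delta=\hf(\ad C-1)$, and put $T_r=\sum q^a\delta^r(q_a)$. This element has degree at most $r+2$ and acts by $\sum s_\eta\eta^r$. If $\fy$ is realized by skew-symmetric matrices $\left(\begin{smallmatrix}A&v\\w&0\end{smallmatrix}\right)$ with $A\in\fx$, the symbol of $T_r$ is $wA^rv$, and
\[
\sum_{r\geqslant0}wA^rv\,u^{-r-1}=u-\chi_Y(u)/\chi_X(u).
\]
Put $\tilde H=H$ if $N$ is odd and $\tilde H=(u+\hf)H$ if $N$ is even. Then
\[
P(u)=\tilde H(u)\sum_{r\geqslant0}T_ru^{-r-1}=\tilde H(u)\sum_\eta\frac{s_\eta}{u-\eta}
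\]
is a polynomial in $(u,x,y)$ of degree $N$, with leading form $u\chi_X(u)-\chi_Y(u)$. Now $P(y_1)$ vanishes on the hyperplane $x_1=y_1+\hf$, so by symmetry it is divisible by $G(y_1+\hf)$. Comparing leading forms, and using the symmetry in $y$, we get for $\eta=\pm y_j$
\[
P(\eta)=-(\eta+\kappa)G(\eta+\hf)\quad(N\text{ odd}),\qquad P(\eta)=-G(\eta+\hf)\quad(N\text{ even}),
\]
where $\kappa$ is a constant.

Suppose $N$ is odd. The element $T_0$ is a difference of Casimir elements, so
\[
\langle P\rangle=T_0=|x|^2-|y|^2-\tfrac14n(2n-1)=-\langle uG(u+\hf)\rangle.
\]
Since $\langle G(u+\hf)\rangle=n$, this forces $\kappa=0$. In both cases the lemma now follows from $s_\eta=P(\eta)/\tilde H'(\eta)$.
\end{proof}

Let $\lambda'$ be the weight of $\Spin_{N-2}(K)$ obtained by deleting the first coordinate of $\lambda$. If $n=1$, set $\Lambda_0=R$ and $\fa(\lambda')=pR$. Let $\res\colon\Lambda_n\to\Lambda_{n-1}$ be the substitution $y_1=x_1-\hf$.

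\begin{prop}\label{recursion}
An element $\phi\in\Lambda_n$ lies in $\fa(\lambda)$ if and only if $\res(D^k\phi)\in\fa(\lambda')$ for every $k\geqslant0$.
\end{prop}

\begin{proof}
Write $V=\bigoplus_{j\geqslant0}V^j$, where $V^j$ is the sum of the weight spaces whose first coordinate is that of $\lambda$ minus $j$. By Smith's theorem \cite[II.2.11]{Ja}, $V^0$ is the irreducible module of highest weight $\lambda'$. An element $\phi$ acts on $V^0$ as $\res\phi$, since this holds in characteristic zero. By Lemma \ref{trace}, $D$ preserves $\fa(\lambda)$. So the condition is necessary.

Conversely, suppose $\phi V\ne0$ and let $j$ be minimal with $\phi V^j\neq0$. By induction on $j$, it is enough to show that $(D\phi)V^{j-1}\neq0$ if $j>0$.

The first coordinate also grades $\fy$, in degrees $-1,0,1$. The parts of degree $\pm1$ are $\fu_Y^\pm=\fu_X^\pm\oplus Kq_\pm$, where $\fu_X^\pm\subset\fx$ and $q_\pm\in\fq$. As $V$ is irreducible for $\fy$, we have $V^j=\fu_Y^-V^{j-1}$, and no non-zero vector in $V^j$ is killed by $\fu_Y^+$. By Lemma \ref{trace} and the choice of $j$, the element $D\phi$ acts on $V^{j-1}$ as a non-zero multiple of $q_+\phi\,q_-$.

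Assume this operator is zero. Then $\phi\,q_-V^{j-1}$ is killed by $q_+$. It is also killed by $\fu_X^+$, which commutes with $\phi$ and maps $V^j$ into $V^{j-1}$. Hence $\phi\,q_-V^{j-1}=0$. Moreover $\phi\,\fu_X^-V^{j-1}=\fu_X^-\phi V^{j-1}=0$. Therefore $\phi V^j=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\subsection{A family of lattices}\label{family}

Let $\cO=\C[[t]]$. Consider the vector space over $\C((t))$ with basis $E_1,\dots,E_n,F_1,\dots,F_n$, and the bilinear form
\[
(E_i,F_j)=\delta_{ij},\qquad(E_i,E_j)=(F_i,F_j)=0,
\]
taken to be \emph{symmetric if $N$ is odd} and \emph{alternating if $N$ is even}. With the convention $E_j=0$ for $j>n$, set
\begin{equation}\label{gens}
g_j=E_j+\sum_{i\leqslant\min(j,\,2l-j,\,n)}b_{ij}F_i\qquad(1\leqslant j\leqslant2l-1).
\end{equation}
Here $l$ of the coefficients are \emph{fixed}: $b_{i,2l-i}=t^{a_i}$ for $1\leqslant i\leqslant n$, and $b_{n,n+1}=t^{a_{n+1}}$ if $N$ is even. The other $b_{ij}$ are \emph{free}: they are arbitrary polynomials in $t$ of degree less than $p$. Let $\cB$ be the vector space of all choices $b$ of free coefficients, and let
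\[
Z=Z_\lambda=\{(b,W):b\in\cB,\ W\text{ a self-dual $\cO$-lattice containing all the }g_j\}.
\]

These lattices are uniformly bounded. Indeed, let $e=\sum a_i$. By \eqref{gens}, $W$ contains $t^eF_j$ and $t^eE_j$ for $j<l$, which suffices if $N$ is even. If $N$ is odd, $W$ also contains $t^e(E_n+t^{a_n}F_n)$. The coordinates $\alpha,\beta$ at $E_n,F_n$ of a vector in $W$ then satisfy $t^{a_n}\alpha+\beta\in t^{-e}\cO$ and $\alpha\beta\in t^{-2e}\cO$, so they lie in $t^{-2e}\cO$. Hence $Z$, with its reduced structure, is a scheme of finite type, and the projection $\pi\colon Z\to\cB$ is projective.

Let $\T=\C^*$, and say that the character $s\mapsto s^{2w}$ has \emph{weight} $w\in\hf\Z$. Give $t$ the weight $1$, give $E_i$ the weight $x_i-\hf$, and give $F_i$ the opposite weight. There is a linear action of $\T$ on $\cB$ such that $s\cdot g_j(b)=s^{2z_j-1}g_j(s\cdot b)$, because each fixed term $b_{ij}F_i$ has weight $z_j-\hf$. So $\T$ acts on $Z$.

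We use equivariant Chow groups \cite{EG,Br}. For a $\T$-scheme $S$, put
\[
\CH(S)=A^\T_*(S)\otimes_{A_\T^*(\mathrm{pt})}R,
\]
where the Chern class of the character of weight $w$ is sent to $w\in R$. Then $\CH(\cB)=R\,[\cB]$.

The spaces $W/tW$ form a self-dual equivariant vector bundle $\cW$ of rank $2n$ on $Z$. Its Chern polynomial $\prod(u-\xi)$, where $\xi$ runs over the Chern roots, is therefore even. Substituting it for $H(u)$, we let $\Lambda_n$ act on $\CH(Z)$. For $\zeta\in\CH(Z)$ and $\phi\in\Lambda_n$, define $\int_\zeta\phi\in R$ by
\[
\pi_*(\phi\cap\zeta)=\Big(\int_\zeta\phi\Big)[\cB].
\]
For $n=0$, both $Z$ and $\cB$ are understood to be a point.

\begin{prop}\label{integrals}
We have $\fa(\lambda)=\{\phi\in\Lambda_n:\int_\zeta\phi\in pR\text{ for all }\zeta\in\CH(Z)\}$.
\end{prop}

\begin{proof}
By Proposition \ref{hecke}, the functionals $\int_\zeta$ are spanned by the functionals
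\[
\phi\longmapsto\int_{\zeta'}\res(D^k\phi),\qquad k\geqslant0,\quad\zeta'\in\CH(Z_{\lambda'}).
\]
The result follows from Proposition \ref{recursion}, by induction on $n$.
\end{proof}

\subsection{Fixed points}\label{fixed}

Let $\mup\subset\T$ be the subgroup of order $p$. Its action is a grading by $\F_p$, the \emph{degree} being the weight modulo $p$. Let $k$ be the function field of the vector space $\cB^{\mup}$, and let $\cG$ be the generic fibre of $Z^{\mup}\to\cB^{\mup}$. It is a projective scheme over $k$. At the generic point of $\cB^{\mup}$, each free $b_{ij}$ is a monomial in $t$, and the coefficients of these monomials are algebraically independent over $\C$. The vector $g_j$ is homogeneous of degree $z_j-\hf$, and $\cG$ parametrizes the graded self-dual lattices containing
\[
M=\sum_j k[[t]]\,g_j.
\]

On $\cG$ we have $\cW=\bigoplus_{a\in\F_p}\cW_a$. The degrees occurring in a fibre of $\cW$ have the form $\pm y_1,\dots,\pm y_n$. So $\cG$ is the disjoint union of open and closed subsets $\cG_\gamma$, indexed by the types $\gamma=\{\|y_1\|,\dots,\|y_n\|\}$.

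Put $H_a(u)=\prod(u-a-\xi)$, where $\xi$ runs over the ordinary Chern roots of $\cW_a$. For $\phi\in\Lambda_n$, let $\bar\phi$ be the polynomial in Chern classes, with coefficients in $\F_p$, obtained by substituting $\prod_aH_a(u)$ for $H(u)$. Write $\deg$ for the degree of the zero-dimensional part of a cycle class.

\begin{thm}\label{numerical}
An element $\phi\in\Lambda_n$ annihilates $L_Y(\lambda)$ if and only if $\deg(\bar\phi\cap\zeta)=0$ in $\F_p$ for every cycle $\zeta$ on $\cG$.
\end{thm}

\begin{proof}
We use the following facts from \cite[\S\S2.1, 2.3]{Br}. Both the equivariant and the ordinary Chow groups of a $\T$-scheme are generated by its $\T$-stable subvarieties $S$. Moreover, if $f$ is a rational function on $S$ which is an eigenvector for a character $\chi$, then $[\operatorname{div}f]=\pm c_1(\chi)\cap[S]$ in the equivariant group.

If $\mup$ acts non-trivially on $S\subset Z$, we may choose $f$ of weight prime to $p$. Then $[S]$ lies in the span in $\CH(Z)$ of stable subvarieties of smaller dimension. Therefore $\CH(Z)$ is spanned by the stable subvarieties $S$ of $Z^{\mup}$. Their generic fibres $S_k$, which may be empty, span the Chow group of $\cG$.

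Fix such an $S$. The torus $\T'=\T/\mup$ acts on $Z^{\mup}$, and $\cW_a$ is the twist of a $\T'$-equivariant bundle by a character of weight congruent to $a$. So on $Z^{\mup}$ the operator $\phi$ is an $R$-linear combination of monomials $\alpha$ in $\T'$-equivariant Chern classes. Forgetting the action and reducing modulo $p$ turns this combination into $\bar\phi$.

Let $\chi'$ generate the character group of $\T'$. As $\cB^{\mup}$ is a vector space and $\alpha$ is homogeneous, we have
\[
\pi_*(\alpha\cap[S])=e\,c_1(\chi')^r\cap[\cB^{\mup}]\qquad\text{for some }e\in\Z,\ r\geqslant0 .
\]
Restricting to the generic point shows that $\deg(\alpha\cap[S_k])$ equals $e$ if $r=0$, and equals $0$ otherwise. As a character of $\T$, $\chi'$ has weight $\pm p/2$, so the terms with $r>0$ vanish modulo $p$. Finally $[\cB^{\mup}]=\epsilon\,[\cB]$, where $\epsilon$ is a product of weights prime to $p$. Hence
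\[
\int_{[S]}\phi\equiv\epsilon\,\deg(\bar\phi\cap[S_k])\pmod p,
\]
and Proposition \ref{integrals} completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\lambda=\lambda^0+p\omega$, with $\lambda^0$ $p$-restricted. By Steinberg's tensor product theorem, $V$ is the tensor product of $L_Y(\lambda^0)$ with a Frobenius twist, on which $\fy$ acts trivially. Also $r_\lambda=r_{\lambda^0}$, and a tensor product of maximal vectors is a maximal vector. So we may assume that $\lambda$ is $p$-restricted.

The intervals $I_i=[\alpha_i,\beta_i]$ are provided by Proposition \ref{lattices}(i), and they are unique by inclusion--exclusion. The two conditions in (i) are equivalent by Hall's marriage theorem. Indeed, any union of some of the $I_i$ is a disjoint union of intervals, each $I_i$ involved lying in one of them.

If $\phi\in\fm_\gamma$, then $\bar\phi$ has no constant term on $\cG_\gamma$. By Theorem \ref{numerical}, $\fa(\lambda)$ therefore contains a product of powers of those $\fm_\gamma$ for which $\cG_\gamma\neq\emptyset$. If $m_\lambda(\gamma)=0$, then $\cG_\gamma=\emptyset$ by Proposition \ref{lattices}(ii), and so $A_\gamma=0$. In view of Lemma \ref{count}, it only remains to prove that
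\begin{equation}\label{goal}
\dim A_\gamma\geqslant m_\lambda(\gamma).
\end{equation}

Let $k'$, $w_i$ and $w_i'$ be as in Proposition \ref{lattices}(iii). Let $U$ be the $k'$-span of the $w_i$, and let $\cF_\gamma$ be the variety of flags $U_0\subseteq\dots\subseteq U_h=U$ defined in Section \ref{flags}. We may assume it is non-empty. For such a flag, the lattice $P=\sum_jk'[[t]]\,t^jU_j$ satisfies
\[
\bigoplus_ik'[[t]]\,t^{\beta_i}w_i\ \subseteq\ P\ \subseteq\ \bigoplus_ik'[[t]]\,t^{\alpha_i}w_i .
\]
Let $P^\vee$ be the dual lattice in the span of the $w_i'$. Then $P\oplus P^\vee$ is a graded self-dual lattice of type $\gamma$ containing $M$. This defines a morphism $\cF_\gamma\to\cG_\gamma$, under which $\cW_{j+1/2}$ pulls back to $U_j/U_{j-1}$ for $0\leqslant j<h$.

Let $Q$ be the $\F_p$-algebra generated by the Chern classes of the $U_j/U_{j-1}$ on $\cF_\gamma$. We claim that $\phi\mapsto\bar\phi$ maps $\Lambda_n$ onto $Q$. The image is a local Artinian subring, and modulo its maximal ideal the factors $(u-a)^{\operatorname{rank}\cW_a}$ of $H$ are pairwise coprime. By the existence and uniqueness in Hensel's lemma, the image contains the coefficients of each $H_a$. So it contains the Chern classes of $U_j/U_{j-1}$ for $j<h$, and then also for $j=h$, as $U$ is a trivial bundle. This proves the claim.

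Since $[k':k]$ is prime to $p$, Theorem \ref{numerical} shows that the image of $\fa(\lambda)$ in $Q$ pairs to zero with every cycle on $\cF_\gamma$. A power of $\fm_\gamma$ maps to zero in $Q$. Thus $\dim A_\gamma$ is at least the rank of the pairing between $Q$ and the cycles on $\cF_\gamma$, and \eqref{goal} follows from Proposition \ref{rank}.
\end{proof}

The remaining results rely on the following observation.

\begin{lem}\label{one}
Let $N\geqslant3$, and let $L$ and $L'$ be rational modules for $Y$ and $X$ that are irreducible for $\fy$ and $\fx$, respectively. Then $\dim\Hom_{\fx}(L,L')\leqslant1$.
\end{lem}

\begin{proof}
Let $e$ be the vector fixed by $X$, and choose a singular vector $v$ with $(v,e)\neq0$. Let $\mathfrak p\subset\fy$ be the parabolic subalgebra stabilizing $Kv$, and put $U=\langle v,e\rangle^\perp$. Then $\fx v=U$ and $\fy v=Kv\oplus U$, so $\fy=\fx+\mathfrak p$.

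Let $L^0$ be the fixed space in $L$ of the unipotent radical of the stabilizer of $Kv$. It is $\mathfrak p$-stable, so it generates $L$ under $\fx$. By the theorems of Smith and Curtis, it is irreducible for $\mathfrak{so}(U)\subset\fx$. Restriction therefore embeds $\Hom_\fx(L,L')$ into
\[
\Hom_{\mathfrak{so}(U)}(L^0,L')\cong\Hom_{\mathfrak{so}(U)}\big((L')^*,(L^0)^*\big).
\]
If $N=3$, both $L^0$ and $L'$ have dimension $1$. Otherwise we conclude by induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{socle}]
Write $\lambda=\lambda^0+p\omega$ and $\mu=\mu^0+p\sigma$. By Lemma \ref{one} and duality, the $KX$-module $S=\Hom_\fx(L_X(\mu^0),L_Y(\lambda^0))$ has dimension at most $1$. As $X$ is semisimple, it acts trivially on $S$, so $S=\Hom_X(L_X(\mu^0),L_Y(\lambda^0))$. Now apply Steinberg's tensor product theorem to both groups, and take invariants first under the Frobenius kernel of $X$. This gives
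\[
\Hom_X(L_X(\mu),L_Y(\lambda))\cong S\otimes\Hom_X(L_X(\sigma),L_Y(\omega)),
\]
and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows by summing over $\gamma$ in Theorem \ref{main}(ii).

The modules of type $\gamma=\{h,\dots,h\}$ are those whose $p$-restricted tensor factor is the Steinberg module. The latter is projective for the Frobenius kernel \cite[II.10.2]{Ja}. So by Lemma \ref{one}, the summand $V^\gamma$ is either zero or the Steinberg module. By Theorem \ref{main}, it is non-zero if and only if $r_\lambda([0,h-1])=0$.

For $N$ odd, this says that the word $(\bar x_1,\dots,\bar x_n,-\bar x_n,\dots,-\bar x_1)$ is weakly increasing. For $N$ even, it says that $\nu(-h,h)\leqslant1$. Write $i^*=2l+1-i$. An inversion $(i,j)$ of the word with $j\neq i^*$ comes with the disjoint inversion $(j^*,i^*)$, and so forces $\nu\geqslant2$. There is no such inversion exactly when the stated inequalities hold, and in that case deleting $\bar z_l$ leaves a weakly increasing word.
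\end{proof}

\appendix

\section{Hecke modifications}\label{appA}

We keep the notation of Section \ref{family} and write $Z'=Z_{\lambda'}$. We use the equivariant versions of flat pull-back and of the localized top Chern class \cite[\S14.1]{Fu}.

\begin{prop}\label{hecke}
There are $R$-linear maps $\iota\colon\CH(Z')\to\CH(Z)$ and $\cD\colon\CH(Z)\to\CH(Z)$ with the following properties.
\begin{enumerate}
\item $\int_{\iota\zeta'}\phi=\int_{\zeta'}\res\phi$ for all $\zeta'$ and $\phi$.
\item $\int_{\cD\zeta}\phi=\int_\zeta D\phi$ for all $\zeta$ and $\phi$.
\item $\CH(Z)=\sum_{k\geqslant0}\cD^k\iota\CH(Z')$.
\end{enumerate}
\end{prop}

\begin{proof}
For an integer $k$, let $Z_k\subset Z$ be the closed subset where $t^kF_1\in W$, and set $Z_k^\circ=Z_k\setminus Z_{k-1}$. As $(g_1,F_1)=1$, we have $Z_{-1}=\emptyset$. Let $a=a_1$, except that $a=\min(a_1,a_2)$ if $N=4$. Then $Z=Z_a$. For $N>3$ this holds because $t^aF_1$ is one of the $g_j$. For $N=3$, the points of $Z$ are the lattices $\cO t^{-k}E_1\oplus\cO t^kF_1$ with $0\leqslant k\leqslant a$.

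\smallskip\noindent\emph{The map $\iota$.}
On $Z_0$ the lattice $W$ contains $F_1$ and $g_1$, hence $E_1$. So $W=\cO E_1\oplus\cO F_1\oplus W'$, where $W'$ is a self-dual lattice in the span of the other basis vectors. Modulo $F_1$, the vectors $g_2,\dots,g_{2l-2}$ are the vectors \eqref{gens} for $\lambda'$. Therefore $Z_0$ is the product of $Z'$ with the vector space of free coefficients $b_{1j}$. Let $\iota$ be the pull-back to $Z_0$, which is an isomorphism, followed by the push-forward to $Z$. The two additional Chern roots of $\cW$ are $\pm(x_1-\hf)$, and (i) follows.

\smallskip\noindent\emph{The map $\cD$.}
Let $\cH$ be the variety of quadruples $(b,W,W_1,W^+)$, where $(b,W)\in Z$, $W^+$ is a self-dual lattice, and $W_1$ is a sublattice of colength one in both $W$ and $W^+$. If $N$ is odd, we require $W^+\neq W$. Let $\varpi\colon\cH\to Z$ be the projection, and put
\[
\eta=c_1(W/W_1),\qquad\xi=c_1(W^+/W_1).
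\]
The rank two bundle $W_1^\vee/W_1$ has Chern roots $\eta$ and $-\eta-1$. The bundles $W/tW$ and $W^+/tW^+$ have the common subquotient $W_1/tW_1^\vee$, and their remaining roots are $\pm\eta$ and $\pm\xi$, respectively. So $W^+/tW^+$ has Chern polynomial
\begin{equation}\label{chern}
H(u)\,\frac{u^2-\xi^2}{u^2-\eta^2}.
\end{equation}
Along the bundle $\mathbb P(\cW)$ of hyperplanes in $\cW$, a polynomial $g(\eta)$ pushes forward to $\langle g\rangle$. The morphism $\varpi$ is smooth and projective, and has the following form.
\begin{itemize}
\item If $N$ is odd, $\cH$ is the quadric bundle in $\mathbb P(\cW)$ of hyperplanes orthogonal to an isotropic line. It has class $2\eta$. Here $W^+/W_1$ is the second isotropic line in $W_1^\vee/W_1$, so $\xi=-\eta-1$.
\item If $N$ is even, $\cH$ is the bundle of all lines in $W_1^\vee/W_1$ over $\mathbb P(\cW)$. Along it, a polynomial $g(\xi)$ pushes forward to $\big(g(-\eta-1)-g(\eta)\big)/(2\eta+1)$.
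\end{itemize}

The image of $g_j$ in $W/W_1$ is an invariant section $s_j$ of a line bundle with Chern class $\eta+\hf-z_j$. Let $C\subset\cH$ be the zero locus of $s=(s_1,\dots,s_{2l-1})$, and let $s^!\colon\CH(\cH)\to\CH(C)$ be the localized top Chern class. On $C$ the lattice $W^+$ contains every $g_j$, so $(b,W^+)$ defines a proper morphism $\varpi^+\colon C\to Z$. Set
\[
\cD\zeta=\varpi^+_*\big((\eta+\hf+x_1)\cap s^!\varpi^*\zeta\big).
\]
Since $z_{2l}=-x_1$, we have
\[
(\eta+\hf+x_1)\prod_{j<2l}(\eta+\hf-z_j)=G(\eta+\hf).
\]
Thus $\int_{\cD\zeta}\phi$ is obtained by capping $\varpi^*\zeta$ with $G(\eta+\hf)$ and with the value of $\phi$ on \eqref{chern}, and then pushing forward to $\cB$. The push-forward formulas above turn this into \eqref{defD}, which proves (ii).

\smallskip\noindent\emph{Spanning.}
Since $tW\subset W^+$, the construction of $\cD$ gives maps $\CH(Z_k)\to\CH(Z_{k+1})$. By the localization sequences
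\[
\CH(Z_{k})\to\CH(Z_{k+1})\to\CH(Z_{k+1}^\circ)\to0,
\]
it suffices to show that the induced map $\CH(Z_k^\circ)\to\CH(Z_{k+1}^\circ)$ is onto for $0\leqslant k<a$. This map is computed on the open subset $\cP\subset\varpi^{-1}(Z_k^\circ)$ where $t^kF_1\notin W^+$, that is, where $t^kF_1\notin W_1$ and $W^+\neq W$. It is the composite
\[
\CH(Z_k^\circ)\longrightarrow\CH(\cP)\longrightarrow\CH(C\cap\cP)\longrightarrow\CH(Z_{k+1}^\circ),
\]
and we check that each arrow is onto.

A fibre of $\cP\to Z_k^\circ$ is a quadric minus a tangent hyperplane section if $N$ is odd. If $N$ is even, it is an affine line bundle over the complement of a hyperplane in a projective space. So $\cP\to Z_k^\circ$ is an iterated affine bundle, and the first arrow is onto \cite[Proposition 1.9]{Fu}.

On $\cP$, the vector $t^kF_1$ trivializes $W/W_1$, so $\eta=k-x_1+\hf$. The factor $\eta+\hf+x_1$ is therefore $k+1$, a unit in $R$. Suppose $b_{1j}=t^{a_i}$ is a fixed coefficient. Then $s_j$ vanishes on $\cP$: for $N>3$ we have $g_j\in tW$, and for $N=3$ we have $W_1=\cO t^{-k}E_1\oplus\cO t^{k+1}F_1$. This section contributes its Chern class $k-a_i$, which is a unit since $0\leqslant k<a_i<p$.

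Now consider the free $b_{1j}$. As $t^kF_1\in W$, their coefficients at $t^k$ are unconstrained, and they split off a vector space as a direct factor of $\cP$. The corresponding section $s_j$ is the coefficient of $t^k$ in $b_{1j}$ plus a function on the other factor. So these $s_j$ cut out a section of a vector bundle, and the second arrow is an isomorphism.

Finally, let $(b,W^+)\in Z_{k+1}^\circ$. A preimage in $C\cap\cP$ must satisfy
\[
W_1=\{w\in W^+:(w,t^kF_1)\in\cO\},\qquad W=W_1+\cO t^kF_1.
\]
These formulas do define a preimage, because $(g_j,F_1)\in\cO$ for all $j$. So $C\cap\cP\to Z_{k+1}^\circ$ is proper and bijective. As we work over $\C$, it induces an isomorphism of Chow groups, and (iii) follows.
\end{proof}

\section{Graded lattices and flags}\label{appB}

\subsection{The module $M$}

We keep the notation of Section \ref{fixed}. In particular, $k$ is again a field.

\begin{prop}\label{lattices}
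There exist intervals $I_i=[\alpha_i,\beta_i]\subseteq\Omega$ $(1\leqslant i\leqslant n)$ and an extension $k'/k$, of degree a power of $2$, with the following properties.
\begin{enumerate}
\item Every interval $J\subseteq\Omega$ contains exactly $r_\lambda(J)$ of the $I_i$.
\item If $\cG_\gamma\neq\emptyset$, then every interval $J\subseteq\Omega$ contains at least $r_\lambda(J)$ members of $\gamma$.
\item Over $k'((t))$ there are vectors $w_i$ of degree $\hf$ and $w_i'$ of degree $-\hf$, with $(w_i,w_j')=\delta_{ij}$ and $(w_i,w_j)=(w_i',w_j')=0$, such that $M$ lies in the $k'[[t]]$-span of the $t^{\beta_i}w_i$ and the $t^{-\alpha_i}w_i'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an orthogonal splitting.}
By \eqref{gens}, for $i\leqslant j$ we have
\begin{equation}\label{gram}
(g_i,g_j)=\begin{cases}b_{ij}&\text{if $i<j$ and $i+j\leqslant2l$,}\\2b_{ii}&\text{if $i=j\leqslant l$ and $N$ is odd,}\\0&\text{otherwise.}\end{cases}
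\end{equation}
If $N$ is even, $M$ has rank $2n$ and we set $\tilde M=M$. If $N$ is odd, \eqref{gram} shows that $M$ has rank $2n-1$ and that the form is non-degenerate on its span. We then set $\tilde M=M\oplus k[[t]]v$, where $v\ne0$ is homogeneous and orthogonal to $M$. We take $v$ divisible by so high a power of $t$ that $t^p$ divides $(v,v)$ and $v$ lies in every lattice of $\cG$.

Choose a homogeneous basis of $\tilde M$ and an entry of least valuation in its Gram matrix, on the diagonal if possible. The corresponding submodule of rank one or two splits off orthogonally. In the second case it has a homogeneous basis of isotropic vectors, by Hensel's lemma if the form is symmetric. Repeating this, we write $\tilde M$ as an orthogonal sum of
\begin{itemize}
\item \emph{planes}, each with a homogeneous isotropic basis $u,u'$ such that $(u,u')=t^\delta$;
\item \emph{lines}, each with a homogeneous basis $u$ such that $(u,u)\in t^\delta k[[t^p]]^*$.
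\end{itemize}
Here $\delta\geqslant0$, and lines occur only if $N$ is odd.

If the basis vector $u$ has degree $\theta$, call $\theta,\theta-1,\dots,\theta-\delta\in\F_p$ its \emph{segment}. The two segments of a plane are negatives of each other, and the segment of a line is its own negative, as $2\theta\equiv\delta$. Applying $\|\cdot\|$, we attach an interval of $\Omega$ to each summand. For a line, this interval contains $h$ if $\delta$ is even and contains $0$ if $\delta$ is odd. For each parity, it depends only on $\delta$ and grows with $\delta$. The interval of $k[[t]]v$ is $\Omega$.

\smallskip\noindent\emph{Step 2: the intervals $I_i$, and the proof of \textup{(iii)}.}
The rank of $\tilde M$ and the valuation of its discriminant are even. So there is an even number of lines for each parity of $\delta$. For each parity, order the lines by increasing $\delta$ and group them in consecutive pairs.

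Let $u,u_1$ span such a pair, with exponents $\delta\leqslant\delta_1$. After at most a quadratic extension of the field, we can multiply $t^{(\delta-\delta_1)/2}u_1$ by a unit of degree $0$ so as to get a vector $u_2$, of the same degree as $u$, with $(u_2,u_2)=-(u,u)$. Then $u\pm u_2$ span a plane which contains both lines and has the same interval as the first. In this way, over an extension $k'$ of degree a power of $2$, $M$ lies in an orthogonal sum of $n$ planes. Let $I_i=[\alpha_i,\beta_i]$ be their intervals.

The image of a segment under $\|\cdot\|$ is a walk in $\Omega$ that turns back only at $0$ and $h$. One of its monotone pieces therefore covers its whole image. So one of the two segments of the $i$th plane contains $\beta_i+\hf,\dots,\alpha_i+\hf$ as consecutive terms. Dividing $u$ and $u'$ by powers of $t$ enlarges the plane and shortens the segment at its two ends. We may thus assume that $u$ has degree $\beta_i+\hf$ and that $(u,u')=t^{\beta_i-\alpha_i}$. Setting $w_i=t^{-\beta_i}u$ and $w_i'=t^{\alpha_i}u'$ gives (iii).

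\smallskip\noindent\emph{Step 3: windows.}
Let $J\ne\Omega$ be an interval, with window $(c,d)$, and let $S=\{c+\hf,\dots,d-\hf\}$. If $J$ is outer, its preimage in $\F_p$ is $S=-S$. If $J$ is inner, its preimage is the union of $S$ and $-S$, which are disjoint and not adjacent.

For a graded lattice $P$, with homogeneous components $P_a$, set
\[
P[c,d]=P_{d-1/2}\big/\,t^{d-c}P_{c-1/2}.
\]
Given a homogeneous basis of $P$, the vectors $u$ whose degree lifts to some $\theta\in S$ yield a basis $t^{d-1/2-\theta}u$ of $P[c,d]$. If the form is integral on $P$, its coefficient at $t^{d-c-1}$ defines a pairing between $P[c,d]$ and $P[-d,-c]$. On the classes coming from vectors $u,u'$ of degrees $\theta\in S$ and $\theta'\in-S$, the value of this pairing is
\begin{equation}\label{entry}
\text{the coefficient of $t^{\theta+\theta'}$ in $(u,u')$,}\qquad\text{where }\theta+\theta'<p-1 .
\end{equation}

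Let $\tau$ be the rank of this pairing for $P=\tilde M$. By \eqref{entry}, $\tau$ is the number of basis vectors from Step 1 whose segment lies in $S$. If $J$ is inner, no line contributes, and each plane with interval inside $J$ contributes $1$. If $J$ is outer, each such plane contributes $2$ and each such line contributes $1$. The contributing lines then all have the same parity and form an initial part of the ordering of Step 2. Hence
\begin{equation}\label{tau}
\#\{i:I_i\subseteq J\}=\tau\quad(J\text{ inner}),\qquad\#\{i:I_i\subseteq J\}=\lceil\tau/2\rceil\quad(J\text{ outer}).
\end{equation}

Now let $W$ be a point of $\cG_\gamma$, over any extension of $k$. As $\tilde M\subset W$, the pairing for $\tilde M$ factors through that for $W$, so $\tau\leqslant\dim W[c,d]$. This dimension is the number of members of $\gamma$ in $J$ if $J$ is inner, and twice that number if $J$ is outer. So (ii) follows from (i) and \eqref{tau}.

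\smallskip\noindent\emph{Step 4: the proof of \textup{(i)}.}
We compute $\tau$ from the generators $g_j$; the vector $v$ contributes nothing. Write $j^*=2l+1-j$, so that $z_{j^*}=-z_j$. On the positions of the word defining $\nu=\nu(c,d)$, put
\[
i\prec j\quad\text{if}\quad i<j\text{ and }\bar z_i>\bar z_j .
\]
By \eqref{entry}, the entry attached to $g_i$ and $g_{j^*}$ is the coefficient of $t^{\bar z_i-\bar z_j-1}$ in $(g_i,g_{j^*})$. Each $b_{ij}$ is a monomial of degree less than $p$. So by \eqref{gram}, the entry is non-zero exactly when $i\prec j$, except that it vanishes for $j=i^*$ if $N$ is even. Multiply $g_l,\dots,g_{2l-1}$ by new independent variables, which does not change the rank. Then the non-zero entries attached to different unordered pairs of generators are algebraically independent.

The antichains of $\prec$ are the weakly increasing subsequences. By the theorems of Dilworth and K\"onig, $\nu$ is the largest number of pairs $i\prec j$ having distinct first members and distinct second members.

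If $J$ is inner, the rows and the columns involve disjoint sets of generators. All non-zero entries are then independent, and $\tau=\nu$, as required.

If $J$ is outer, the rows and the columns involve the same generators, namely the $g_i$ with $c<\bar z_i\leqslant d$. Let $\Gamma$ be the graph on these indices in which $i$ and $i'$ are joined when
\[
i+i'\leqslant2l\quad\text{and}\quad\bar z_i+\bar z_{i'}>c+d,
\]
loops being allowed. Our matrix is the generic symmetric matrix supported on $\Gamma$ if $N$ is odd, and the generic alternating one if $N$ is even. The largest number of non-zero entries of the adjacency matrix of $\Gamma$ lying in distinct rows and columns is $\nu$. In particular $\tau\leqslant\nu$.

A set of $\nu$ such entries forms disjoint directed paths and cycles in $\Gamma$. Taking alternate edges in the paths and in the even cycles, we obtain disjoint edges and odd cycles, including loops, that cover at least $\nu$ vertices. The vertices without a loop form two independent sets: those with $i>l$, and those with $i\leqslant l$ and $2\bar z_i\leqslant c+d$. So every odd cycle has a vertex with a loop, and it can be replaced by that loop and some edges. Any two vertices with loops are adjacent, so two loops can be replaced by an edge.

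We end up with $\lfloor\nu/2\rfloor$ disjoint edges, and one further loop if $\nu$ is odd. Setting all other entries to zero shows that $\tau=\nu$ if $N$ is odd, and that $\tau=2\lfloor\nu/2\rfloor$ if $N$ is even. Together with \eqref{tau}, this proves (i).
\end{proof}

\subsection{Flags}\label{flags}

Let $h\geqslant0$ be arbitrary, and let $I_i=[\alpha_i,\beta_i]$ $(1\leqslant i\leqslant n)$ be intervals in $\{0,\dots,h\}$. Let $U$ be a vector space with basis $w_1,\dots,w_n$, and set
\[
U_j^-=\langle w_i:\beta_i\leqslant j\rangle,\qquad U_j^+=\langle w_i:\alpha_i\leqslant j\rangle .
\]
For a multiset $\gamma$, let $\cF_\gamma$ be the reduced projective scheme of flags $0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_h=U$ such that $U_j^-\subseteq U_j\subseteq U_j^+$ and $\dim U_j/U_{j-1}$ is the multiplicity of $j$ in $\gamma$. Let $m(\gamma)$ be the number of tuples in $I_1\times\dots\times I_n$ whose entries form $\gamma$. The induction in the next proof is modelled on Spaltenstein's treatment of Springer fibres in type $A$.

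\begin{prop}\label{rank}
The degree pairing between the cycles on $\cF_\gamma$ and the integral polynomials in the Chern classes of the $U_j/U_{j-1}$ has rank at least $m(\gamma)$ modulo $p$.
\end{prop}

\begin{proof}
We argue by induction on $h$, the case $h=0$ being trivial. Let $\Theta=\{i:\alpha_i<h=\beta_i\}$, ordered by increasing $\alpha_i$. The subspace $U_{h-1}/U_{h-1}^-$ defines a morphism $f$ from $\cF_\gamma$ to a Grassmannian of $\langle w_i:i\in\Theta\rangle$. The upper unitriangular group of this space, acting trivially on the other $w_i$, preserves all the $U_j^\pm$. So it acts on $\cF_\gamma$.

Its orbits on the Grassmannian are the Schubert cells $C_\Sigma$, indexed by the subsets $\Sigma\subseteq\Theta$ of the appropriate size. Each cell is a simply transitive orbit of a subgroup, so $f^{-1}(C_\Sigma)\cong C_\Sigma\times\cF^\Sigma$, where $\cF^\Sigma$ is the fibre over the coordinate point. This fibre is of the same kind as $\cF_\gamma$, with $h-1$ in place of $h$. Its intervals are the $I_i\cap[0,h-1]$ for which $i\in\Sigma$ or $\beta_i<h$. If $m^\Sigma$ denotes the corresponding number of tuples, then $m(\gamma)=\sum_\Sigma m^\Sigma$.

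By induction, there are $m^\Sigma$ subvarieties $S\subset\cF^\Sigma$ and $m^\Sigma$ polynomials $\psi$ in Chern classes whose pairing matrix is invertible modulo $p$. Let $\tilde S$ be the closure of $C_\Sigma\times S$. Let $\sigma_\Sigma$ be the pull-back of the class of the opposite Schubert variety, which is an integral polynomial in the Chern classes of $U/U_{h-1}$.

That opposite variety meets $\overline{C_\Sigma}$ transversally, in the coordinate point only. It misses $\overline{C_{\Sigma'}}$ whenever $\Sigma'\ne\Sigma$ and $\dim C_{\Sigma'}\leqslant\dim C_\Sigma$. Hence the pairing matrix between all the $\sigma_\Sigma\psi$ and all the $\tilde S$ is block triangular, and its diagonal blocks are the matrices chosen above. It is therefore invertible modulo $p$, and its size is $m(\gamma)$.
\end{proof}

\end{document}
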